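\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newcommand{\SW}{{{}^sW}}
\newcommand{\SR}{{{}^s\mathscr R}}
\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hV}{\tilde V}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\perf}{perf}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A direct construction of the economic models for the ring stacks $\SR_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Drinfeld showed that the cone of $p^n$ on the sheared Witt vectors is a quotient of $W_n$ by explicit ind-finite quasi-ideals. We give a short proof which treats all these models and all primes together. The models turn out to be quasi-isomorphic, for a formal reason, to terms of a projective system whose limit is the cone of $p^n$ and whose transition maps are Cartesian squares.
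\end{abstract}

\keywords{Witt vectors, sheared Witt vectors, ring stack, quasi-ideal}
\subjclass[2020]{14L05, 14F30}
\maketitle
\tableofcontents

\section{Introduction}
A prime $p$ and an integer $n\ge 1$ are fixed in what follows.

\subsection{Conventions}
Our sheaves and stacks are defined on rings in which $p$ is nilpotent, and the topology is fpqc. A subscript $\BF_p$ indicates restriction to $\BF_p$-algebras. When we say that a section with some property exists, we mean that it exists locally.

A \emph{quasi-ideal} in a sheaf of rings $A$ is a map of $A$-modules $d:I\to A$ with $d(x)y=d(y)x$. It is the same thing as a DG ring in degrees $-1$ and $0$, which we denote by $\cone(I\to A)$. The associated ring stack is $\Cone(I\to A)$, and we call the DG ring a \emph{model} for it. Quasi-isomorphisms of DG rings induce isomorphisms of ring stacks; see \cite{RG} for this formalism.

We write $W$ for the $p$-typical Witt vectors and $W_n=W/V^nW$. The ideal $\hat W\subset W$ consists of the Witt vectors whose components are nilpotent and almost all zero. \emph{The notation $x\equiv y$ always means congruence modulo $\hat W$.}

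\subsection{Subject of the paper}
\subsubsection{The ring stack $\SR_n$}\label{sss:def}
For $k\ge 0$ put
\[
K_k:=\Ker(F^k:\hat W\to\hat W),\qquad S_k:=W/K_k .
\]
(In \cite{D} the ideal $K_k$ is called $\hat W^{(F^k)}$.) Following \cite[\S 1.3.2]{D}, define
\[
\SW:=\varprojlim\,(\cdots\overset{F}\longrightarrow S_1\overset{F}\longrightarrow S_0),
\qquad
\SR_n:=\Cone(\SW\overset{p^n}\longrightarrow\SW).
\]
The sheaf $\SW$ is the ring of \emph{sheared Witt vectors} of Drinfeld and Lau. The stack $\SR_n$ enters Drinfeld's conjectural description of truncated Barsotti--Tate groups \cite[Conj.~D.8.4]{DL}.

\subsubsection{The graded version in characteristic $p$}\label{sss:graded}
Let $A$ be a ring with an endomorphism $F$ and an additive map $V$ such that $FV=p$ and $aV(b)=V(F(a)b)$. Lau's construction (\cite{L21}, \cite[\S 4.1]{D}) produces a graded subring $A^\oplus\subset A[t^{\pm1}]\times A[u^{\pm1}]$. Its component of degree $i$ consists of the pairs
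\begin{equation}\label{e:Lau}
(at^{-i},\,p^{-i}F(a)u^i)\ \text{ if } i\le 0,\qquad (V(p^{i-1}a)t^{-i},\,au^i)\ \text{ if } i>0,
\end{equation}
where $a$ runs through $A$. These formulas also apply to DG rings on which $F,V$ act by chain maps.

Over $\BF_p$ the operators $F,V$ on $W$ commute. Hence they act on $W_n$, on each $K_k$ and $S_k$, and on $\SW$ (cf.\ \cite[\S 1.4.1]{D}). One sets $\SR^\oplus_{n,\BF_p}:=\Cone(\SW^\oplus_{\BF_p}\overset{p^n}\longrightarrow\SW^\oplus_{\BF_p})$.

\subsubsection{The economic models}
For $m\ge 0$ we have $V^nK_m\subset K_{m+n}$, since $F^{m+n}V^n=p^nF^m$. Put
\[
H_{n,m}:=K_{m+n}/V^nK_m ;
\]
in particular, $H_{n,0}=K_n$. The inclusion $K_{m+n}\subset W$ induces a quasi-ideal $H_{n,m}\to W_n$ (see \S\ref{ss:proof}). The main result of \cite{D}, described there in \S1.5 and proved in \S8, is the following.

\begin{thm}\label{t:main}
Let $m\ge 0$.

(i) If $p>2$ or $m\ge 1$, there is a canonical isomorphism of ring stacks
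\[
\SR_n\simeq\Cone(H_{n,m}\to W_n).
\]

(ii) Over $\BF_p$ there is such an isomorphism for all $p$ and $m$.

(iii) For all $p$ and $m$ there is a canonical isomorphism of $\BZ$-graded ring stacks
\[
\SR^\oplus_{n,\BF_p}\simeq\Cone(H^\oplus_{n,m,\BF_p}\to W^\oplus_{n,\BF_p}).
\]

(iv) $H_{n,m}$ is an ind-finite ind-scheme over $\Spf\BZ_p$.
\end{thm}

In \cite{D}, part (iii) is stated for $m=0$.

\subsection{Sketch of the proof}
Multiplication by $p^n$ on $\SW$ is the limit of the maps
\[
d=p^nF^{-n}:S_k\to S_{k+n}.
\]
Two consecutive maps $d$ form a Cartesian square, so $\SR_n$ can be computed at any finite level~$k$. At level $k=m$ the map $d$ is $V^n$ up to a unit. Thus $\SR_n$ is obtained by dividing $W$ first by $K_{m+n}$ and then by $V^nW$. Dividing in the opposite order gives the theorem.

\subsection{Relation to earlier work}
\subsubsection{The known proofs}
(i) The proof in \cite{D} follows work of Bhatt, Kanaev, Mathew, Vologodsky and Zhang on sheared prismatization, and a talk by Vologodsky. It starts with a study of $Q=W/\hat W$, its $F$-adic Tate module, and a modified Verschiebung $\hV$. It then passes through three intermediate models $A_n$, $B_n$, $\cone(I_{n,m}\to W)$. Finally, it finds an acyclic ideal in the last model and computes the quotient \cite[Lemmas~8.3.2--8.3.4]{D}.

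(ii) The shortest earlier argument known to us is \cite[Lemma~8.6.1]{D}; for $n=1$ over $\BF_p$ see also \cite[\S 2.1]{Ba}. It combines the exact sequences
\[
0\to\SW\overset{\hV^n}\longrightarrow\SW\to W_n\to 0,\qquad
0\to K_n\to\SW\overset{F^n}\longrightarrow\SW\to 0
\]
from the theory of $\SW$ developed in \cite{BMV}; proofs are in \cite[\S\S2--3]{D} and \cite[\S 2]{HL}. To obtain them, one rewrites $\SW$ as $W\times_QQ^{\perf}$, extends $\hV$ to $Q$, $Q^{\perf}$ and $\SW$, and analyzes the cokernel of $\hV$. This argument concerns $m=0$, so it leaves out mixed characteristic $2$.

\subsubsection{What is different here}
Both arguments rest on two facts about $\hat W$, which we also use and prove from scratch in \S\ref{s:lemmas}. After that, our only non-formal step is Proposition~\ref{p:cartesian}, a few lines about Witt vectors. We need neither $Q$ and $Q^{\perf}$, nor a Verschiebung on $\SW$ in mixed characteristic, nor the two exact sequences, nor the ideal and quotient computations of (i). The new point is to attach a model to \emph{every} level of the system defining $\SW$. The integer $m$ of the theorem is then just the level, and $p=2$ needs no separate construction.

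\subsubsection{What is borrowed}
Lemma~\ref{l:p} goes back to Zink \cite[Lemma~2]{Z} for $p>2$. Correcting $V$ by a unit for $p=2$ is Lau's idea \cite{L14}, and the unit $[-1]$ comes from \cite{BMV}. Lemma~\ref{l:F} is from \cite{BMV}, and \cite[\S 2]{HL} has another short proof. Our model at level $0$ is Drinfeld's $A_n$, and Proposition~\ref{p:cartesian} is a finite-level counterpart of \cite[Cor.~2.3.5]{D}. Lemma~\ref{l:swap} is a form of the device used for the de Rham stack in \cite[Prop.~3.5.1]{Pr} and \cite[Cor.~2.6.8]{Bh}. The equations in \S\ref{ss:ind} are those of \cite[Lemma~8.3.4]{D}.

\subsection{Organization}
The proof of Theorem~\ref{t:main} occupies \S\S\ref{s:lemmas}--\ref{s:proof}. In \S\ref{s:comparison}, which is not needed for it, we check that our isomorphisms are those of \cite{D}, and we recover the models $A_n$, $\tilde A_n$, $B_n$ and the formula $\varprojlim_n\SR_n=\SW$. The duality statements and conjectures of \cite{D} are not discussed.

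\section{Two lemmas on $\hat W$}\label{s:lemmas}
\subsection{Recollections on Witt vectors}\label{ss:facts}
We take the following standard facts for granted.

(a) One has $FV=p$, $xV(y)=V(F(x)y)$, $F[a]=[a^p]$, and
\[
x=\sum_{i<r}V^i[x_i]+V^r(x_r,x_{r+1},\ldots).
\]
Modulo $p$, the map $F$ raises each component to the $p$-th power. If $p$ is nilpotent and $x_0$ is invertible, then $x$ is invertible.

(b) $\hat W$ is an ideal stable under $F$ and $V$ (e.g., \cite[\S 2.2]{BMV}). Since $V$ shifts the components, $Vx\equiv 0$ implies $x\equiv 0$.

(c) $F:W\to W$ is faithfully flat \cite[\S 3.4]{Pr}. (As $p$ is nilpotent, it is enough to check this modulo $p$, where it follows from (a).)

(d) Dwork's lemma \cite[Lemma~1.1]{He}: integers $g_0,g_1,\ldots$ such that $p^k$ divides $g_k-g_{k-1}$ for all $k\ge1$ are the ghost components of an element of $W(\BZ)$.

\subsection{The class of $p^n$ modulo $\hat W$}
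Put $\eps:=[(-1)^{p-1}]\in W(\BZ)$. Then $\eps^2=F(\eps)=1$. If $p>2$, or over $\BF_p$, we simply have $\eps=1$.

\begin{lem}\label{l:p}
$p^n\equiv V^n(\eps)$.
\end{lem}

\begin{proof}
Let $e=1$ if $p>2$ and $e=2$ if $p=2$, so that $p^e-1\ge e+1$. Then $(p^e-1)p^k-e\ge p^k>k$ for $k\ge0$. By Dwork's lemma, some $z\in W(\BZ)$ has ghost components $p^{(p^e-1)p^k-e}$. We have
\[
p-V(\eps)=[p]-V^e([p]z),
\]
because both sides have ghost components $(p,0,0,\ldots)$ if $p>2$ and $(2,4,0,0,\ldots)$ if $p=2$. As $[p]\equiv0$, this gives $p\equiv V(\eps)$. Now use induction: if $p^r\equiv V^r(\eps)$, then
$p^{r+1}\equiv V^r(\eps p)\equiv V^r(\eps V(\eps))=V^{r+1}(\eps)$.
\end{proof}

\subsection{Frobenius on $\hat W$}
\begin{lem}\label{l:F}
The map of sheaves $F:\hat W\to\hat W$ is surjective.
\end{lem}

\begin{proof}
Let $M$ be its image. It is an ideal of $W$ by \S\ref{ss:facts}(c). It contains $[a]$ for each nilpotent $a$, since we can adjoin a $p$-th root of $a$. The elements $V^i[a]$ generate the group $\hat W$, so it remains to show that $V(M)\subset M$.

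Write $p-[p]=V(c)$. Then $c_0=1-p^{p-1}$, so $c$ is invertible. Hence each section of $M$ has the form $cF(h)$ with $h\in\hat W$, and
\[
V(cF(h))=(p-[p])h=F(Vh)-[p]h\in M.\qedhere
\]
\end{proof}

\section{A projective system of models for $\SR_n$}\label{s:tower}
Since $K_k\subset\hat W$, congruences modulo $\hat W$ make sense for sections of the sheaves $S_k$. The definition of $K_{k+1}$ says that
\begin{equation}\label{e:zero}
\text{if } x\in S_{k+1},\quad x\equiv 0,\quad\text{and } Fx=0\text{ in }S_k,\quad\text{then } x=0 .
\end{equation}

\subsection{The DG rings $C_k$}
Let $k\ge0$. By Lemma~\ref{l:p}, every $x\in W$ satisfies
\[
p^nx\equiv V^n(\eps F^nx).
\]
So if $F^nx\in K_k$, then $p^nx\in K_{k+n}$. In other words, $p^n$ kills the kernel of the epimorphism $F^n:S_{k+n}\to S_k$. We can therefore define $d:S_k\to S_{k+n}$ by $d(F^nx)=p^nx$, and then
\begin{equation}\label{e:d}
dy\equiv V^n(\eps y).
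\end{equation}
In particular, $dy\equiv0$ implies $y\equiv0$. Put
\[
C_k:=\cone(S_k\overset{d}\longrightarrow S_{k+n}),
\]
where $S_{k+n}$ acts on $S_k$ through $F^n$. This is a DG ring, being a quotient of $\cone(S_{k+n}\overset{p^n}\longrightarrow S_{k+n})$.

We have $Fd=dF$, as one sees by composing with the epimorphism $F^n$. So the $C_k$ form a projective system with transition maps $F$. The formula $dF^n=p^n$ shows that
\begin{equation}\label{e:lim}
\varprojlim_k C_k=\cone(\SW\overset{p^n}\longrightarrow\SW).
\end{equation}

\subsection{The transition maps}
\begin{prop}\label{p:cartesian}
For each $k\ge0$ the following square is Cartesian:
\[
\xymatrix{
S_{k+1}\ar[r]^-d\ar[d]_F & S_{k+n+1}\ar[d]^F\\
S_k\ar[r]^-d & S_{k+n}
}
\]
\end{prop}

\begin{proof}
Let $x\in S_{k+n+1}$ and $y\in S_k$ satisfy $Fx=dy$. We need a unique $z\in S_{k+1}$ with $dz=x$ and $Fz=y$. Uniqueness follows from \eqref{e:zero}, because $dz=0$ implies $z\equiv0$.

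Represent $x$ by a Witt vector. By \eqref{e:d}, the first $n$ components of $Fx$ are nilpotent. Reducing modulo $p$, we see that the same holds for $x$. So $x$ is congruent to a section of $V^nW$, and by \eqref{e:d} there is a $z$ with $x\equiv dz$. Then $d(Fz)\equiv Fx=dy$, whence $Fz\equiv y$. By Lemma~\ref{l:F}, we can change $z$ by a section of $\hat W$ so that $Fz=y$. Now $dz-x\equiv0$ and $F(dz-x)=0$, so $dz=x$ by \eqref{e:zero}.
\end{proof}

\begin{cor}\label{c:model}
For each $k\ge0$ the projection $\cone(\SW\overset{p^n}\longrightarrow\SW)\to C_k$ is a surjective quasi-isomorphism.
\end{cor}

\begin{proof}
Compositions and projective limits of Cartesian squares are Cartesian. So by \eqref{e:lim} the square
\[
\xymatrix{
\SW\ar[r]^-{p^n}\ar[d] & \SW\ar[d]\\
S_k\ar[r]^-d & S_{k+n}
}
\]
is Cartesian, and $p^n$ identifies the kernels of its vertical arrows. These arrows are surjective. Indeed, let $W^{\perf}:=\varprojlim(W,F)$. Each projection $W^{\perf}\to W$ is faithfully flat by \S\ref{ss:facts}(c), and the resulting epimorphism from $W^{\perf}$ to $S_j$ (given by the $j$-th projection) factors through $\SW$.
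\end{proof}

\section{Proof of the theorem}\label{s:proof}
\subsection{Dividing by two ideals}
\begin{lem}\label{l:swap}
Let $I,J,L$ be ideals in a sheaf of rings $A$ with $IJ\subset L\subset I\cap J$. Put $N:=(I\oplus J)/\{(l,-l)\mid l\in L\}$. Then $(i,j)\mapsto i+j$ is a quasi-ideal $N\to A$, and the projections
\[
\cone(J/L\to A/I)\longleftarrow\cone(N\to A)\longrightarrow\cone(I/L\to A/J)
\]
are quasi-isomorphisms of DG rings.
\end{lem}

\begin{proof}
We have $(i+j)(i',j')-(i'+j')(i,j)=(l,-l)$ with $l=i'j-ij'\in L$, so $N$ is a quasi-ideal. The projections are surjective. Their kernels are the acyclic DG ideals $\cone(I\overset{1}\to I)$ and $\cone(J\overset{1}\to J)$.
\end{proof}

\subsection{Proof of (i) and (ii)}\label{ss:proof}
Apply the lemma to
\[
A=W,\qquad I=K_{m+n},\qquad J=V^nW,\qquad L=V^nK_m .
\]
The inclusion $IJ\subset L$ follows from $hV^n(y)=V^n(F^n(h)y)$. The DG ring on the right in the lemma is $\cone(H_{n,m}\to W_n)$. Let us identify the one on the left with $C_m$.

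Under the assumptions of either (i) or (ii), we have $F^m(\eps)=1$. Hence
\begin{equation}\label{e:gamma}
F^{m+n}(p^n-V^n(\eps))=p^n(1-F^m(\eps))=0 .
\end{equation}
Together with Lemma~\ref{l:p}, this gives $p^n=V^n(\eps)$ in $S_{m+n}$. So for $k=m$ the congruence \eqref{e:d} is an equality: $d(F^nx)=V^n(\eps)x=V^n(\eps F^nx)$. Since $y\mapsto V^n(\eps y)$ is an isomorphism of $S_{m+n}$-modules $S_m\to J/L$, we get $C_m=\cone(J/L\to W/I)$.

Corollary~\ref{c:model} and Lemma~\ref{l:swap} now provide quasi-isomorphisms of DG rings
\begin{equation}\label{e:chain}
\cone(\SW\overset{p^n}\longrightarrow\SW)\longrightarrow C_m\longleftarrow\cone(N\to W)\longrightarrow\cone(H_{n,m}\to W_n).
\end{equation}
This proves (i) and (ii). \qed

\subsection{Proof of (iii)}
Over $\BF_p$ we have $\eps=1$ and $FV=VF$, and the ideals $I,J,L$ are stable under $F$ and $V$. So $F,V$ act on all terms of \eqref{e:chain} and commute with all arrows. The identities required in \S\ref{sss:graded} are inherited from $W$. Apply Lau's construction to \eqref{e:chain}. By \eqref{e:Lau}, each graded component of the resulting diagram is isomorphic to \eqref{e:chain} as a diagram of complexes. So its arrows are again quasi-isomorphisms. \qed

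\subsection{Proof of (iv)}\label{ss:ind}
A section of $\hat W$ is uniquely of the form $x-V^nz$, where $x,z\in\hat W$ and $x_i=0$ for $i\ge n$. It lies in $K_{m+n}$ if and only if $F^{m+n}x=p^nF^mz$. Dividing by $V^nK_m$ means taking $z$ modulo $K_m$. By Lemma~\ref{l:F}, the map $z\mapsto y=F^mz$ identifies $\hat W/K_m$ with $\hat W$. Therefore
\[
H_{n,m}\simeq\{(x,y)\in\hat W^2\mid F^{m+n}x=p^ny,\ \ x_i=0\text{ for }i\ge n\}.
\]
This is a closed ind-subscheme of the ind-finite ind-scheme $\hat W^2$. \qed

\subsection{Remarks}
(i) The section $1\in\SW$ of degree $-1$ makes $\SR_n$ a $\BZ/p^n\BZ$-algebra. Its image in $C_m$ lifts to $(p^n-V^n(\eps),V^n(\eps))\in N$, whose differential is $p^n$. So in the economic model the algebra structure is given by the class of $p^n-V^n(\eps)$ in $H_{n,m}$.

(ii) The hypothesis on $p$ and $m$ was used in \S\ref{ss:proof} only to get \eqref{e:gamma}. For $p=2$ the vector $a=1-\eps$ has $Fa=0$ and $a_0=2$. Hence $2^na=[2^n]a$, and this vanishes when $2^{n+1}=0$. So the model with $m=0$ is valid over $\BZ/2^{n+1}\BZ$. This can also be deduced from \cite[Lemma~8.6.1]{D}.

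\section{Comparison with Drinfeld's constructions}\label{s:comparison}
Nothing above depends on this section.

\subsection{The other definition of $\SW$}\label{ss:other}
Let $Q=W/\hat W$. The map $S_k\to W\times_{Q,F^k}Q$ given by $x\mapsto(F^kx,\bar x)$ is injective by the definition of $K_k$ and surjective by Lemma~\ref{l:F}. In the limit we get $\SW=W\times_QQ^{\perf}$ with $Q^{\perf}=\varprojlim(Q,F)$. This is the definition used in \cite[\S 3.1.1]{D} and \cite{HL}.

\subsection{The models $A_n$, $\tilde A_n$, $B_n$}
By Lemma~\ref{l:p}, the operator $\hV$ on $Q$ from \cite[\S 2.3]{D} is $y\mapsto V(\eps y)$, so $\hV^ny=V^n(\eps y)$. Thus \S\ref{ss:other} and \eqref{e:d} identify $d:S_0\to S_n$ with $(p^n,\hV^n):W\to W\times_{Q,F^n}Q$. In other words, $C_0$ is the DG ring $A_n$ of \cite[\S 5.3.3]{D}, and Corollary~\ref{c:model} for $k=0$ is \cite[Prop.~5.3.4]{D}. By definition, $\tilde A_n$ and $B_n$ are the pullbacks of $A_n$ along the epimorphisms $S_n\times_QW\to S_n$ and $W\to S_n$. So they are models for $\SR_n$ as well.

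\subsection{The isomorphisms agree}
The quasi-ideal $I_{n,m}\to W$ of \cite[\S 8.2]{D} is the pullback of $A_n$ along $F^m:W\to S_n$. The composite $\cone(N\to W)\to C_m\to C_0=A_n$ factors through it by
\[
N\to I_{n,m}\subset W^2,\qquad (h,V^nz)\mapsto(h+V^nz,\,F^mz).
\]
This map takes $V^nW$ onto the submodule $I'_{n,m}$ of \cite[\S 8.3]{D}. It takes $h\in K_{m+n}$ to $(h,0)$, which is how $H_{n,m}$ is identified with $I_{n,m}/I'_{n,m}$ there. Hence \eqref{e:chain} defines the same isomorphism as \cite[\S 8.3.6]{D}.

\subsection{The limit over $n$}
We spell out the argument indicated in \cite[\S 5.3.5]{D}. The model $C_0$ gives $\SR_n=\Cone(W\to S_n)$, and the maps $\SR_{n+1}\to\SR_n$ are induced by $p$ on $W$ and $F$ on $S_{n+1}$. A $W$-torsor over an affine scheme is trivial, as one sees by lifting a section successively through the $W_i$. So $\SR_n(R)=\Cone(W(R)\to S_n(R))$. The derived limit of $\cdots\overset{p}\to W(R)\overset{p}\to W(R)$ vanishes, because $W(R)$ is a limit of groups $W_i(R)$, each killed by a power of $p$. Therefore $\varprojlim_n\SR_n(R)=\varprojlim_nS_n(R)=\SW(R)$.

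\end{document}
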